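\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Stab}{Stab}

\title{A Short Proof of Artin's Conjecture for Pairs of Diagonal Forms of Degree $p^{\tau}(p-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p \ge 5$ be a prime, $\tau \ge 1$ and $d = p^{\tau}(p-1)$. This paper gives a short, self-contained proof that the equations
\begin{equation*}
\begin{split}
a_1x_1^d + \cdots + a_sx_s^d = 0\\
b_1x_1^d + \cdots + b_sx_s^d = 0
\end{split}
\end{equation*}
with $a_i, b_i \in \Q_p$ have a common non-trivial $p$-adic solution whenever $s > 2d^2$. The statement is due to Kaesberg, and it contains all three parts of the main theorem of Campos Vargas. The proof replaces the contraction of variables by a single count of subset sums in $(\Z/p^{\tau+1}\Z)^2$.
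\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A conjecture of E. Artin predicts that $R$ diagonal forms of degree $d$ in more than $Rd^2$ variables have a common non-trivial zero over every field $\Q_p$. Davenport and Lewis \cite{DL63} settled the case of one form. The subject of this paper is the case of two forms, that is, the system
\begin{equation}\label{system}
\begin{split}
a_1x_1^d + \cdots + a_sx_s^d = 0\\
b_1x_1^d + \cdots + b_sx_s^d = 0
\end{split}
\end{equation}
with $a_i, b_i \in \Q_p$.

The conjectured bound $s > 2d^2$ was obtained for odd $d$ by Davenport and Lewis \cite{DL69}. For odd $p$, Br\"udern and Godinho \cite{BG} extended it to all degrees other than $d = p^{\tau}(p-1)$, $\tau \ge 1$, where they required $s \ge 4d^2$. For these degrees Godinho and de Souza Neto \cite{GSN} reached $s > 2\frac{p}{p-1}d^2 - 2d$ when $\tau$ is large in terms of $p$. Campos Vargas \cite{CV} then treated small $\tau$, with the help of a polynomial argument and a zero-sum theorem of Alon and Dubiner. Finally, Kaesberg \cite{K} established the conjectured bound for all $p \ge 5$, the prime $3$ having been dealt with in \cite{GKR, GV}.

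The proofs in \cite{CV} and \cite{K} work by contractions. They pass from a congruence mod $p^l$ to one mod $p^{l+1}$, keeping track at each stage of how many variables of each kind remain. The purpose of this paper is to prove Kaesberg's theorem without this process.

\begin{thm}\label{main}
Let $p \ge 5$ be a prime and $d = p^{\tau}(p-1)$, $\tau \ge 1$. If $s > 2d^2$, then \eqref{system} has a non-trivial solution in $\Q_p$.
\end{thm}

The main theorem of \cite{CV} follows at once. In that paper $C \ge 3$ is a constant coming from the Alon--Dubiner theorem; here it may be arbitrary.

\begin{thm}\label{CVthm}
Let $p$ be a prime, $d = p^{\tau}(p-1)$ and $C \ge 3$. Each of the following conditions guarantees a non-trivial solution of \eqref{system} in $\Q_p$:
\begin{enumerate}
\item[(i)] $\tau \ge 3$, $p \ge 7$ and $s > 2\frac{p}{p-1}d^2 - 2d$;
\item[(ii)] $\tau = 2$, $p \ge \frac{C}{2} + 4$ and $s > 2\frac{p}{p-1}d^2 - 2d$;
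\item[(iii)] $\tau = 1$, $p \ge 5$ and $s > \big(2\frac{p}{p-1} + \frac{C-3}{2p-2}\big)d^2 - 2d$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case $p \ge 5$ and $s > 2\frac{p}{p-1}d^2 - 2d = 2d(p^{\tau+1}-1) \ge 2d^2$, so Theorem \ref{main} applies.
\end{proof}

The new ingredient is Proposition \ref{main-prop}. It shows that two columns of a normalized system, independent mod $p$, can be set aside in such a way that the subset sums of the other columns still represent every vector mod $p^{\tau+1}$. The two reserved columns then turn a congruence into an exact solution.

The tools used to reach this proposition are known, and all of them are proved below. Sections \ref{normalization} and \ref{solvability} follow Davenport and Lewis \cite{DL69}. Lemma \ref{growth} is an easy case of Kneser's theorem \cite{Kn}, and the idea of covering a group by the subset sums of many generating sets is familiar from the study of additive bases (cf. \cite{LMP}). Lemma \ref{coset} rests on the group algebra argument of Olson \cite{O}, whose zero-sum theorem was already applied mod $p^{\tau+1}$ in \cite{BG}. The observation that a non-zero product in the group algebra yields a coset of subset sums appears in Qu and Han \cite[Lemma 5]{QH}. Qu and Li \cite{QL} combine it with maximal products and stabilizers, and a related argument is found in \cite{NPT}.

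Throughout the paper $p \ge 5$, $\tau \ge 1$, and
\[ r = p^{\tau}, \qquad q = p^{\tau+1}, \qquad d = q - r. \]

\section{Normalization}\label{normalization}

Write $v_i = \binom{a_i}{b_i}$, so that \eqref{system} reads $\sum x_i^d v_i = 0$. It is enough to treat systems with $\det(v_i, v_k) \ne 0$ for all $i \ne k$. Indeed, every system is a limit of such systems. If each of these has a non-trivial solution, scale it to lie in the compact set $\{\mathbf{x} : \max_i |x_i|_p = 1\}$. Any limit point of these solutions then solves the original system.

Call two systems equivalent if one is obtained from the other by multiplying individual columns $v_i$ by integer powers of $p^d$ and applying one matrix in $\mathrm{GL}_2(\Q_p)$ to all columns. These operations do not affect non-trivial solvability. Among the equivalent systems whose columns lie in $\Z_p^2$, choose one for which the non-negative integer
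\[ \theta = \sum_{i<k} \ord_p \det(v_i, v_k) \]
is least. Such a system is called normalized.

\begin{lemma}\label{spread}
Let \eqref{system} be normalized and let $H$ be a subgroup of index $p^j$ in $(\Z/q\Z)^2$. Then at least $\frac{js}{2d}$ of the columns $v_i$, reduced mod $q$, lie outside $H$.
\end{lemma}

\begin{proof}
The preimage of $H$ in $\Z_p^2$ is a lattice $M\Z_p^2$ with $\ord_p \det M = j$. It contains $p^d\Z_p^2$, because $d \ge \tau+1$. Suppose that $N$ columns lie outside this lattice. Multiply each of them by $p^d$, and then apply $M^{-1}$ to all columns. The result is an equivalent system with columns in $\Z_p^2$, and $\theta$ has changed by $(s-1)dN - \binom{s}{2}j$. By minimality this number is non-negative, so $N \ge \frac{js}{2d}$.
\end{proof}

\section{$p$-adic Solvability}\label{solvability}

The following form of Hensel's lemma reduces the problem to one about subset sums.

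\begin{lemma}\label{lift}
Let $v_1, \dots, v_s \in \Z_p^2$, with $v_1, v_2$ linearly independent mod $p$. Suppose that
\[ v_1 + v_2 + \sum_{i \in I} v_i \equiv 0 \pmod{q} \]
for some $I \subset \{3, \dots, s\}$. Then \eqref{system} has a non-trivial solution in $\Q_p$.
\end{lemma}

\begin{proof}
Since $v_1, v_2$ form a basis of $\Z_p^2$, the left side equals $-q(c_1v_1 + c_2v_2)$ for some $c_1, c_2 \in \Z_p$. Hence
\[ (1+qc_1)v_1 + (1+qc_2)v_2 + \sum_{i \in I} v_i = 0. \]
Every $u \in 1 + q\Z_p$ is a $d$-th power: we have $d^{-1}\log u \in p\Z_p$, so $\exp(d^{-1}\log u)$ converges to a $d$-th root of $u$. Take $x_1, x_2$ to be $d$-th roots of $1+qc_1$ and $1+qc_2$, put $x_i = 1$ for $i \in I$, and put $x_i = 0$ for the remaining indices.
\end{proof}

\section{Subset Sums}\label{subset-sums}

Let $G$ be a finite abelian group. A sequence in $G$ is a finite indexed family of elements, and its terms are always counted with multiplicity. For a sequence $S$, let $\Sigma(S)$ be the set of sums of its subsequences, including the empty sum $0$. For $X \subset G$, let $\Stab X$ be the subgroup $\{g \in G : g + X = X\}$. If $T$ is a subsequence of $S$, then $\Sigma(S) = \Sigma(T) + \Sigma(S \setminus T)$, and therefore
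\begin{equation}\label{stab}
\Stab \Sigma(T) \subset \Stab \Sigma(S).
\end{equation}

\begin{lemma}\label{growth}
Let $S$ be a sequence in $G$ with $\Sigma(S) \ne G$. Then at most $|G| - 2$ terms of $S$ lie outside $\Stab \Sigma(S)$.
\end{lemma}

\begin{proof}
Build $S$ one term at a time. Adjoining a term $g$ replaces the current set $X$ of subset sums by $X \cup (g + X)$. If $g \notin \Stab\Sigma(S)$, then $g + X \ne X$ by \eqref{stab}, so the set grows. It starts with one element and ends with at most $|G| - 1$.
\end{proof}

\begin{lemma}\label{coset}
Let $G = \Z/m\Z \times \Z/n\Z$, where $m, n \ge 1$ are powers of $p$, and let $T$ be a sequence in $G$ with $\Sigma(T) \ne G$. Then there is a subgroup $K$ such that $\Sigma(T)$ contains a coset of $K$ and at most $m + n - 3$ terms of $T$ lie outside $K$.
\end{lemma}

\begin{proof}
Work in the group algebra $\F_p[G]$, with basis $[g]$, $g \in G$, and product $[g][h] = [g+h]$. Let $J$ be the ideal generated by $x = 1 - [(1,0)]$ and $y = 1 - [(0,1)]$. Then $1 - [g] \in J$ for all $g \in G$. In characteristic $p$ we have $x^m = y^n = 0$, and so $J^{m+n-1} = 0$.

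Choose a subsequence $U$ of $T$, possibly empty, which is maximal subject to
\[ f = \prod_{u \in U} (1 - [u]) \ne 0, \]
and let $K$ be the subgroup $\{g \in G : [g]f = f\}$. By maximality, every term of $T \setminus U$ lies in $K$. The support of $f$ is non-empty, invariant under translation by $K$, and contained in $\Sigma(U)$. Thus $\Sigma(T)$ contains a coset of $K$. In particular there is some $g \in G \setminus K$, and $(1-[g])f$ is a non-zero element of $J^{|U|+1}$. Hence $|U| \le m + n - 3$.
\end{proof}

\section{Two Equations Mod $p^{\tau+1}$}\label{main-section}

By a basis of $(\Z/q\Z)^2$ we mean a pair of elements which are linearly independent mod $p$. Such a pair generates the group.

\begin{prop}\label{main-prop}
Let $S$ be a sequence in $(\Z/q\Z)^2$. Assume that, for all $j \ge 1$, every subgroup of index $p^j$ omits more than $jd$ terms of $S$. Then $S$ contains a basis $B$ such that $\Sigma(S \setminus B) = (\Z/q\Z)^2$.
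\end{prop}

\begin{proof}
If at most $d$ terms are deleted from $S$, the rest do not all lie in one subgroup of index $p$, so they include a basis. As $2r \le d$, we can therefore choose $r$ disjoint bases in $S$ one after another. Let $B$ be one of them, let $W$ be the union of the other $r-1$, and let $T$ consist of the remaining terms of $S$.

Suppose that $\Sigma(S \setminus B) \ne (\Z/q\Z)^2$, and let $P = \Stab \Sigma(S \setminus B)$. From now on regard all sequences as lying in the quotient
\[ G = (\Z/q\Z)^2/P \cong \Z/m\Z \times \Z/n\Z, \qquad m \le n \le q, \qquad mn = p^j. \]
In $G$ the set $\Sigma(S \setminus B) = \Sigma(T) + \Sigma(W)$ is a proper subset with trivial stabilizer. Let $N$ be the number of terms of $S$ which are non-zero in $G$. The hypothesis says that $N > jd$, and we will contradict this.

Apply Lemma \ref{coset} to $T$, and let $K \subset G$ be the resulting subgroup. Since $\Sigma(T)$ contains a coset of $K$, the image of $\Sigma(W)$ in $G/K$ is not all of $G/K$. The stabilizer of this image is then a proper subgroup of $G/K$, so it omits a term from each of the $r-1$ bases in $W$. Lemma \ref{growth}, applied in $G/K$, gives $|G/K| \ge r+1$. As $|G/K|$ is a power of $p$, it is at least $q$. Consequently
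\[ j \ge \tau + 1 \qquad \text{and} \qquad |K| \le mn/q \le m. \]

Next consider the terms of $T$ which lie in $K$. By \eqref{stab}, their set of subset sums has trivial stabilizer. If $K \ne 0$, this set is therefore not all of $K$, and Lemma \ref{growth} shows that at most $|K| - 2 \le m-2$ of these terms are non-zero. If $K = 0$, none of them is. Counting the terms of $B \cup W$, the terms of $T$ outside $K$, and the non-zero terms of $T$ in $K$, we obtain
\begin{equation}\label{count}
N \le 2r + (m + n - 3) + \max\{m-2, 0\}.
\end{equation}

It remains to compare \eqref{count} with $jd$. Observe that
\[ 5(r-1) \le \tau d. \]
For $\tau = 1$ this reads $5(p-1) \le p(p-1)$, and for $\tau \ge 2$ we have $\tau d \ge 8r$. Now if $m \le r$, then \eqref{count} gives
\[ N \le q + 4r - 5 = d + 5(r-1) \le (\tau+1)d \le jd. \]
Otherwise $m = n = q$, so $j = 2\tau + 2$, and \eqref{count} gives
\[ N \le 3q + 2r - 5 = 3d + 5(r-1) \le (\tau+3)d \le jd. \]
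Either way $N \le jd$, which is the required contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

By Section \ref{normalization} we may take \eqref{system} to be normalized. Since $s > 2d^2$, Lemma \ref{spread} shows that the columns $v_1, \dots, v_s$, reduced mod $q$, satisfy the hypothesis of Proposition \ref{main-prop}. After relabeling, the basis supplied by that proposition is $v_1, v_2$. Every vector mod $q$, and in particular $-v_1 - v_2$, is then a subset sum of $v_3, \dots, v_s$. Lemma \ref{lift} now provides a non-trivial solution of \eqref{system} in $\Q_p$. \qed

\end{document}
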